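\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\Loo}{L_{\omega_1,\omega}}
\newcommand{\pemb}{\rightharpoonup}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\restrict}[1]{{\upharpoonright}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of Quasiminimal Categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The categoricity theorem for quasiminimal excellent classes is
  deduced from the countable back-and-forth argument and one
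  conjugation of automorphisms. The proof uses no excellence, no
  isolation of types and no infinitary logic. The existence of models
  and the $\Loo(Q)$-definability of the class follow quickly.
\end{abstract}

Zilber's categoricity theorem \cite{Zilber} says that a model in a
quasiminimal excellent class is determined by its dimension. In the
form given by Kirby \cite[theorem~3.3]{Kirby}, an embedding of any
closed submodel can be extended to the whole model, with prescribed
independent values on a basis over that submodel. This article gives a
short proof of that statement which does not use the excellence axiom.
The whole proof is in sections~\ref{countable} and~\ref{large}. In
sections~\ref{existence} and~\ref{definability} we recover Kirby's
theorems on existence and definability.

The proof in \cite{Kirby}, worked out together with the one in
\cite{Baldwin}, builds an isomorphism $f_X$ for each finite subset $X$
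of a basis. It takes the union of the maps already built on the faces
of $X$, shows that this union is a partial embedding, and extends it
to the closure of its domain. The extension is the difficult step, and
the excellence axiom is there to supply it. Bays, Hart, Hyttinen,
Kes\"al\"a and Kirby \cite{BHHKK} derived the required case of
excellence from the other axioms, by way of non-splitting and
isolation of types. The simplest previous proof that we know is
Haykazyan's \cite{Haykazyan}. He shows that the union preserves all
$\Loo$-formulas with countably many parameters, and extends it by
proving a saturation theorem for $\Loo$-types.

Here the union is never formed, so there is nothing to extend. We
start with an arbitrary isomorphism $e$ on the closure of $X$ and some
spare basis elements, and correct it one face at a time. To make it
agree with a given map $f$ on a face, we replace it by
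\[ e\,\sigma^{-1}e^{-1}f\,\sigma, \]
where $\sigma$ moves the vertex opposite that face to a spare basis
element. This uses up the spare element, and does not disturb the
faces already corrected.

The ingredients come from the earlier proofs. The indexing by finite
sets is due to Baldwin. The displayed composite occurs in \cite{Kirby}
and \cite{Haykazyan}, where it serves to check that a union of maps
preserves formulas, and a related commutator occurs in
\cite[proposition~6.2]{BHHKK}. The device of discarding finitely many
elements from an infinite supply at each stage is Haykazyan's. What is
new is the observation that, once an element may be discarded, the
composite is itself the isomorphism being sought. The resulting
face-by-face procedure has the same pattern as Moore's proof that a
simplicial group is a Kan complex \cite[lemma~I.3.4]{GJ}, although we
do not use that result.

\section{The Definition}

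Fix a first-order language $L$, of any cardinality. Structures may be
empty. A \emph{partial embedding} $H \pemb H'$ is a partial map
preserving all quantifier-free formulas, including sentences.
Pregeometries have finite character and exchange. We abbreviate
$S \cup \{z\}$ to $S+z$ and $S \minus \{x\}$ to $S-x$.

\begin{defn}
  A \emph{quasiminimal pregeometry class} is a class $\Cat$ of
  $L$-structures $H$, called \emph{models}, each carrying an operator
  $\cl_H$ on its subsets, such that the following hold for all
  $H,H' \in \Cat$.
  \begin{description}
  \item[0: Conventions]\mbox{}
    \begin{itemize}
    \item[0.1] Isomorphic copies of $(H,\cl_H)$ belong to $\Cat$.
    \item[0.2] The empty map $H \pemb H'$ is a partial embedding.
    \end{itemize}
  \item[I: Pregeometry]\mbox{}
    \begin{itemize}
    \item[I.1] The operator $\cl_H$ is a pregeometry in which finite
      sets have countable closure.
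    \item[I.2] Closed subsets of $H$ are substructures, and belong to
      $\Cat$.
    \item[I.3] A partial embedding $f: H \pemb H'$ defined on $X+y$,
      where $y \in \cl_H(X)$, sends $y$ into $\cl_{H'}(f(X))$.
    \end{itemize}
  \item[II: Homogeneity] Suppose $g: H \pemb H'$ is a partial
    embedding whose domain $G$ and image $G'$ are both countable and
    closed, or both empty.
    \begin{itemize}
    \item[II.1] For any $x \in H \minus \cl_H(G)$ and
      $x' \in H' \minus \cl_{H'}(G')$, the map $g \cup \{(x,x')\}$ is
      a partial embedding.
    \item[II.2] Any partial embedding $g \cup f$, where $f$ has finite
      domain $X$, extends to a partial embedding defined at any one
      given point of $\cl_H(G \cup X)$.
    \end{itemize}
  \end{description}
  An embedding is \emph{closed} if its image is closed.
\end{defn}

Axiom 0 is stated as in \cite{Haykazyan}. It is left implicit in the
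preprint of \cite{Kirby}, and theorem~\ref{main} does not use it.
Axiom 0.2 is necessary if models of equal dimension are to be
isomorphic.

The class is \emph{quasiminimal excellent} if it also satisfies the
next axiom. We record it only in order to check, in
section~\ref{existence}, that it passes to a larger class. A
\emph{crown} is a finite union of closures of subsets of a single
independent set.
\begin{description}
\item[III: Excellence] Suppose the domain of a partial embedding
  $g: H \pemb H'$ is a countable crown $C$, and $g$ takes closed sets
  contained in $C$ to closed sets. Then for each finite
  $X \subs \cl_H(C)$ there is a finite $C_0 \subs C$ such that, for
  all $f: X \to H'$, if $f \cup g\restrict{C_0}$ is a partial
  embedding then so is $f \cup g$.
\end{description}

\begin{lemma}\label{closure}
  If $h$ is an isomorphism from a closed subset $G$ of $H$ onto a
  closed subset of $H'$, then $h(\cl_H(X)) = \cl_{H'}(h(X))$ for all
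  $X \subs G$.
\end{lemma}
\begin{proof}
  Apply I.3 to $h$ and to $h^{-1}$.
\end{proof}

In particular a closed submodel carries the restricted pregeometry, so
we drop the subscripts from $\cl$. In the next two sections, $H$ and
$H'$ are models in a class satisfying I and II.

\section{Uniqueness of countable models}\label{countable}

This section is the usual back-and-forth argument, as in
\cite[theorem~2.1]{Kirby}.

\begin{lemma}\label{back and forth}
  Let $g \cup f$ be a partial embedding as in axiom II.2. Then it
  extends to an isomorphism $\cl(G \cup X) \to \cl(G' \cup f(X))$.
\end{lemma}
\begin{proof}
  Both closures are countable. By II.2 we can add any point of the
  first to the domain of $f$, and by I.3 its image lies in the second.
  Applying the same argument to the inverse map, we can add any point
  of the second to the image. These steps keep $f$ finite and leave
  the two closures unchanged. Alternate them along enumerations of the
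  two closures, and take the union.
\end{proof}

\begin{lemma}\label{countable case}
  Let $g: G \to G'$ be an isomorphism between countable closed subsets
  of $H$ and $H'$. Let $B \subs H$ be countable and independent over
  $G$, and let $\psi: B \to H'$ be an injection with image independent
  over $G'$. Then $g \cup \psi$ extends to an isomorphism
  $\cl(G \cup B) \to \cl(G' \cup \psi(B))$.
\end{lemma}
\begin{proof}
  List $B$ in a sequence of length at most $\omega$. For each term $b$
  in turn, add $(b,\psi(b))$ to the current isomorphism by II.1, and
  extend to the closure by lemma~\ref{back and forth}. Take the union.
\end{proof}

\section{Uniqueness of large models}\label{large}

Suppose $I \subs H$ is independent and $\psi: I \to H'$ is an
injection with independent image. For $S \subs I$, a \emph{lift on
  $S$} is an isomorphism $\cl(S) \to \cl(\psi(S))$ which agrees with
$\psi$ on $S$. By lemma~\ref{closure}, it restricts to a lift on each
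subset of $S$.

\begin{lemma}[Correcting one face]\label{correction}
  Let $S \subs I$ be countable, let $x \in S$ and let
  $z \in I \minus S$. Suppose $e$ is a lift on $S+z$ and $f$ is a lift
  on $S-x+z$. Then there is a lift $e^*$ on $S$ such that
  \begin{itemize}
  \item[(a)] $e^* = f$ on $\cl(S-x)$, and
  \item[(b)] for every $T \subs S$, if $e = f$ on $\cl(T-x+z)$ then
    $e^* = e$ on $\cl(T)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By lemma~\ref{countable case} there is an isomorphism
  $\sigma: \cl(S) \to \cl(S-x+z)$ which is the identity on $\cl(S-x)$
  and sends $x$ to $z$. The map $\delta = e^{-1}f$ is an automorphism
  of $\cl(S-x+z)$ fixing $S-x+z$ pointwise. So
  $\sigma^{-1}\delta\sigma$ is an automorphism of $\cl(S)$ fixing $S$
  pointwise, and
  \[ e^* = e\,\sigma^{-1}\delta\sigma \]
  is a lift on $S$.

  The set $\cl(S-x)$ is preserved by $\delta$, and $\sigma$ is the
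  identity on it. So on this set $e^* = e\delta = f$, which is (a).
  For (b), $\sigma$ maps $\cl(T)$ into $\cl(T-x+z)$, where by
  assumption $\delta$ is the identity. So $e^* = e$ on $\cl(T)$.
\end{proof}

\begin{theorem}\label{main}
  Let $H$ and $H'$ be models in a class satisfying axioms I and II.
  Let $g: H \pemb H'$ be a partial embedding whose domain $G$ and
  image $G'$ are both closed, or both empty. Let $B$ be a basis of $H$
  over $G$, and let $\psi_B: B \to H'$ be an injection with image
  independent over $G'$. Then $g \cup \psi_B$ extends to a closed
  embedding of $H$ into $H'$, with image $\cl(G' \cup \psi_B(B))$.
\end{theorem}
\begin{proof}
  If $G$ is empty, extend $g$ to $\cl(\emptyset)$ by lemma~\ref{back
    and forth}. If $G$ is finite dimensional, lemma~\ref{countable
    case} either finishes the proof or lets us absorb a countably
  infinite part of $B$ into $G$. So we may assume that $G$ is closed
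  and has an infinite basis $A$. We work with lifts for the basis
  $I = A \cup B$ of $H$ and the map $\psi = g\restrict{A} \cup \psi_B$.

  Fix distinct elements $z_0,z_1,\ldots$ of $A$. For finite
  $X \subs I$, put
  \[ X[m] = X \cup \{z_m, z_{m+1}, \ldots\}. \]
  An \emph{$X$-lift} is a lift on $X[m]$ for some $m$. Write
  $e \sim_X f$ if $e$ and $f$ are defined and equal on $\cl(X[m])$ for
  some $m$, and hence for all larger $m$. This relation is symmetric
  and transitive, and it implies $e \sim_Y f$ for all $Y \subs X$. By
  induction on $|X|$ we choose $X$-lifts $f_X$ such that
  \begin{equation}\tag{$*$}
    f_X \sim_Y f_Y \quad \text{for all } Y \subs X.
  \end{equation}

  If $X \subs A$, let $f_X$ be the restriction of $g$ to $\cl(X[0])$.
  Otherwise, say that $x \in X$ is \emph{good} for an $X$-lift $e$ if
  $e \sim_{X-x} f_{X-x}$. There are $X$-lifts, by lemma~\ref{countable
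    case} applied to $g\restrict{\cl(\emptyset)}$. Choose one, $e$,
  with as many good points as possible.

  Suppose that some $x \in X$ is not good for $e$, and let
  $f = f_{X-x}$. For each good point $y$, the induction hypothesis
  gives
  \[ e \;\sim_{X-x-y}\; f_{X-y} \;\sim_{X-x-y}\; f_{X-x-y}
     \;\sim_{X-x-y}\; f. \]
  So we can take $m$ large enough that $X$ contains no $z_n$ with
  $n \ge m$, that $e$ and $f$ restrict to lifts on $X[m]$ and
  $(X-x)[m]$ respectively, and that $e = f$ on $\cl((X-x-y)[m])$ for
  every good $y$. Apply lemma~\ref{correction} to these restrictions,
  with $S = X[m+1]$ and $z = z_m$, to get an $X$-lift $e^*$. By (a),
  the point $x$ is good for $e^*$. If $y$ is good for $e$, then (b)
  with $T = (X-y)[m+1]$ gives $e^* \sim_{X-y} e$, so $y$ is good for
  $e^*$ too. This contradicts the choice of $e$.

  Hence every point of $X$ is good for $e$, and we put $f_X = e$. Each
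  proper subset $Y$ of $X$ lies in some $X-x$, and then
  $f_X \sim_Y f_{X-x} \sim_Y f_Y$. So $(*)$ holds.

  By $(*)$, the isomorphisms
  $f_X\restrict{\cl(X)}: \cl(X) \to \cl(\psi(X))$ form a directed
  family under inclusion. By finite character, their union is an
  isomorphism from $H$ onto $\cl(\psi(I))$. It extends $\psi_B$, and
  it extends $g$ because $f_X \subs g$ whenever $X \subs A$.
\end{proof}

\begin{cor}[Categoricity]\label{categoricity}
  In a quasiminimal pregeometry class, and so in a quasiminimal
  excellent class, any bijection between bases of two models extends
  to an isomorphism. Two models of the same dimension, or of the same
  uncountable cardinality, are isomorphic.
\end{cor}
\begin{proof}
  Take $G$ empty in theorem~\ref{main}. By I.1, the dimension of an
  uncountable model equals its cardinality.
\end{proof}

\section{Existence of models}\label{existence}

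From now on $\Cat$ is a quasiminimal pregeometry class. We call it
\emph{uncountably categorical} if it has exactly one model of each
uncountable cardinality, up to isomorphism. For existence, Kirby adds
the following axiom.
\begin{description}
\item[IV: Chains]\mbox{}
  \begin{itemize}
  \item[IV.1] Given an ordinal-indexed chain $(H_\mu)$ of models, each
    closed in the later ones, its union is a model, with
    $\cl(X) = \bigcup_\mu \cl_{H_\mu}(X \cap H_\mu)$.
  \item[IV.2] Some model has infinite dimension.
  \end{itemize}
\end{description}

\begin{prop}\label{all dimensions}
  If $\Cat$ satisfies IV then it has models of all dimensions, and so
  is uncountably categorical.
\end{prop}
\begin{proof}
  Models of countable dimension exist by IV.2 and I.2. If a model $H$
  has an infinite basis $B$ and $b \in B$, then $H \cong \cl(B-b)$ by
  corollary~\ref{categoricity}. So $H$ is closed in a model which has
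  dimension $1$ over it. Start from a model of dimension $\aleph_0$
  and iterate this step, taking unions at limits. For any infinite
  cardinal $\kappa$, the model reached at stage $\kappa$ has dimension
  $\kappa$.
\end{proof}

Assume for the rest of this section and the next that $\Cat$ satisfies
IV.2. For $n \le \omega$, let $M_n$ be its model of dimension $n$.
Define $\Chat$ to be the class of all $L$-structures with a
pregeometry in which the closure of each finite set, with the
restricted pregeometry, is a substructure belonging to $\Cat$. The
finite dimensional models of $\Cat$ are the copies of the finite
dimensional closed subsets of $M_\omega$, so $\Chat$ depends only on
$M_\omega$.

\begin{lemma}\label{completion}
  The class $\Chat$ contains $\Cat$ and satisfies 0, I, II and IV. If
  $\Cat$ satisfies III then so does $\Chat$.
\end{lemma}
\begin{proof}
  The inclusion, and axioms 0, I.1, I.2 and IV.2 for $\Chat$, follow
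  at once from the definition.

  Next we show that each countable $H \in \Chat$ lies in $\Cat$. This
  is clear if $H$ is finite dimensional. Otherwise take bases
  $(b_i)_{i<\omega}$ of $H$ and $(c_i)_{i<\omega}$ of $M_\omega$. The
  structures $\cl(\{b_i : i<n\})$ lie in $\Cat$, so
  section~\ref{countable} gives an increasing sequence of isomorphisms
  $\cl(\{b_i : i<n\}) \to \cl(\{c_i : i<n\})$. Their union is an
  isomorphism $H \to M_\omega$, which respects the pregeometries by
  lemma~\ref{closure} and finite character. So $H \in \Cat$.

  In I.3 we may take $X$ finite. Then the data of any instance of I.3
  or II lie in countable closed subsets of $H$ and $H'$. These subsets
  belong to $\Cat$, so the instance holds. Axiom IV.1 holds because
  the closure of a finite subset of the union is its closure in any
  member of the chain containing it.

  Finally, suppose $\Cat$ satisfies III. Given an instance of III in
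  $\Chat$, apply the axiom to the countable models $\cl(C)$ and
  $\cl(g(C))$, and enlarge $C_0$ so that $X \subs \cl(C_0)$. By I.3,
  every $f$ for which $f \cup g\restrict{C_0}$ is a partial embedding
  takes values in $\cl(g(C))$. So this $C_0$ works for $H$ and $H'$.
\end{proof}

The next theorem contains \cite[theorem~4.2 and corollary~5.6]{Kirby}.

\begin{theorem}\label{unique extension}
  The class $\Chat$ is the only uncountably categorical quasiminimal
  pregeometry class containing $\Cat$. Moreover, the following are
  equivalent: $\Cat$ satisfies IV; $\Cat$ is uncountably categorical;
  $\Cat = \Chat$.
\end{theorem}
\begin{proof}
  If $\Cat = \Chat$ then IV holds by lemma~\ref{completion}, and IV
  implies uncountable categoricity by proposition~\ref{all
    dimensions}. If $\Cat$ is uncountably categorical then it has
  models of all dimensions. So by corollary~\ref{categoricity},
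  applied in $\Chat$, every member of $\Chat$ is isomorphic to a
  member of $\Cat$, and $\Cat = \Chat$.

  Since $\Chat$ satisfies IV, it is uncountably categorical. Any such
  class $\mathcal{D} \supseteq \Cat$ contains $M_\omega$, so
  $\mathcal{D} = \widehat{\mathcal{D}} = \Chat$.
\end{proof}

\section{Definability}\label{definability}

Suppose now that $L$ is countable. We use two classical theorems (see
\cite{Marker}). By Scott's theorem, each countable structure $N$ has a
\emph{Scott sentence} in $\Loo$, whose models are exactly the
structures back-and-forth equivalent to $N$. Its countable models are
therefore isomorphic to $N$. By Karp's theorem, back-and-forth
equivalent structures satisfy the same $\Loo$-sentences.

\begin{lemma}
  There are quantifier-free $\Loo$-formulas $\pi_n(x,y_1,\ldots,y_n)$
  which define the relation $x \in \cl(y_1,\ldots,y_n)$ in all members
  of $\Chat$.
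\end{lemma}
\begin{proof}
  Let $\pi_n$ be the disjunction of the quantifier-free types of the
  countably many tuples $(a,b_1,\ldots,b_n)$ from $M_\omega$ with
  $a \in \cl(b_1,\ldots,b_n)$. By I.3, $\pi_n(x,\bar y)$ implies
  $x \in \cl(\bar y)$. The converse holds because $\cl(\bar y)$ is
  isomorphic to a closed subset of $M_\omega$.
\end{proof}

Together with lemma~\ref{completion} and theorem~\ref{unique
  extension}, the following gives \cite[theorem~5.5]{Kirby}. The
quantifier $Q$ means ``for uncountably many''.

\begin{theorem}
  For $n \le \omega$ let $\sigma_n$ be the Scott sentence of $M_n$,
  and let
  \[ \Sigma \;=\; \bigvee_{n \le \omega} \sigma_n \;\wedge\;
     \bigwedge_{n<\omega} \forall \bar y\, \neg Qx\, \pi_n(x,\bar y). \]
  Then $\Mod(\Sigma)$, with the closure defined by the $\pi_n$, is
  $\Chat$.
\end{theorem}
\begin{proof}
  Let $H \in \Chat$. The second conjunct of $\Sigma$ holds by I.1. If
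  $H$ has finite dimension $n$ then $H \models \sigma_n$. Otherwise
  the finite partial embeddings $H \pemb M_\omega$ form a
  back-and-forth system. Indeed, the empty map is one, each one
  extends to the closures by lemma~\ref{back and forth}, and points
  outside the closures can then be matched by II.1. So
  $H \models \sigma_\omega$.

  For the converse, let $\theta$ be an $\Loo$-sentence saying that the
  $\pi_n$ define a pregeometry, and that the closure of each finite
  tuple $\bar y$ is a substructure satisfying $\sigma_k$ for some
  $k<\omega$. The last clause is expressed by relativizing the
  quantifiers of $\sigma_k$ to $\pi_n(x,\bar y)$. The sentence
  $\theta$ holds in every $M_n$, hence in every model $H$ of $\Sigma$.
  By the second conjunct, the closure of a finite subset of $H$ is
  countable, so it is isomorphic to some $M_k$. The isomorphism
  respects the pregeometries, since the $\pi_n$ are quantifier-free.
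  Thus $H \in \Chat$.
\end{proof}

\section{A question}

Let $X$ and $Z$ be disjoint subsets of $I$ with $|X| = n$, and suppose
we are given pairwise compatible lifts on the sets $(X-x) \cup Z$, for
$x \in X$. If $|Z| = n$, then $n$ applications of
lemma~\ref{correction} give a lift on $X$ which agrees with each of
them on the corresponding $\cl(X-x)$. How small can $Z$ be, as a
function of $n$, for this conclusion to hold in every quasiminimal
pregeometry class?

\end{document}
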